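\documentclass{scrartcl}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\aut}{\operatorname{aut}}

\title{Counting Subgraphs in Data Streams by Hashing Vertices and Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Counting the copies of a fixed graph $H$ in a stream of edge updates is a
basic task in the analysis of large graphs. Fichtenberger and Peng
[PODS 2022] proved that this number, $\#H$, can be
$(1\pm\epsilon)$-approximated with three passes over a turnstile stream and
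$\tilde O(m^{\rho(H)}/(\epsilon^2\#H))$ space. Here $m$ is the number of
edges and $\rho(H)$ is the fractional edge-cover number. We obtain their
theorem from a different algorithm, which samples vertices and edges with
pairwise independent hash functions and counts the copies that survive.
\begin{itemize}
\item The proof is short and elementary. Its core is one application of
Hall's theorem and one second-moment calculation. It needs no decomposition
of $H$ into odd cycles and stars, no query algorithm and no
$\ell_0$-sampler.
\item The first pass does nothing but count the edges. Hence two passes
suffice if $m$ is known up to a constant factor, which answers a question of
Fichtenberger and Peng in that setting.
\end{itemize}
\end{abstract}

\section{Introduction}

Many statistics of a network are counts of small patterns. Clustering
coefficients are computed from triangle counts, motif analysis compares the
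frequencies of small subgraphs, and the size of a join of binary relations
is essentially a subgraph count. When the network does not fit into memory,
one would like to estimate these numbers from a few sequential scans.

We work with \emph{turnstile} streams in arbitrary order. The input is a
sequence of edge insertions and deletions whose net result is a simple graph
$G$ with $n$ vertices and $m$ edges. An algorithm reads this sequence a few
times and must estimate the number $\#H$ of subgraphs of $G$ that are
isomorphic to a fixed graph $H$. For general $H$, the main earlier results
are as follows.
\begin{enumerate}
\item Kane, Mehlhorn, Sauerwald and Sun \cite{KMSS12} use a single turnstile
pass. Their space bound is $\tilde O(m^{|E(H)|}/(\epsilon\,\#H)^2)$ when all
degrees in $H$ are at least two.
\item Bera and Chakrabarti \cite{BC17} use two passes over an insertion-only
stream and $\tilde O(m^{\beta(H)}/(\epsilon^2\#H))$ space, where $\beta(H)$
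is the size of a smallest edge cover of $H$.
\item Assadi, Kapralov and Khanna \cite{AKK19} lower the exponent to the
fractional edge-cover number $\rho(H)$, with a number of passes that depends
on $H$.
\item Fichtenberger and Peng \cite{FP22} reach the exponent $\rho(H)$ with
three turnstile passes, by simulating the subgraph sampler of Fichtenberger,
Gao and Peng \cite{FGP20}.
\end{enumerate}
To our knowledge, the last of these is still the best general bound; see
also the recent account in \cite{LNP26a}.

\paragraph{Triangles ($\rho=3/2$).}
Before \cite{FP22}, the exponent $3/2$ had been achieved with three passes
and a degree oracle \cite{MVV16}, and with four passes and no oracle
\cite{BC17}. Any constant number of passes requires
$\Omega(\min\{m^{3/2}/\#H,\ m/\sqrt{\#H}\})$ space \cite{BC17}.

\paragraph{Cycles and cliques on $r$ vertices ($\rho=r/2$).}
The algorithms of \cite{BC17} take two passes if $r$ is even and four if $r$
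is odd. In the even case one can sample the edges of a perfect matching. In
the odd case one vertex is left over, and the extra passes are spent on
finding it.

\subsection{Our results}

We give a new proof of the main theorem of Fichtenberger and Peng
\cite[Theorem~1]{FP22}. As in their paper, the algorithm receives a lower
bound $L$ on $\#H$, and the space bound is stated in terms of $L$. The graph
$H$ has no isolated vertices, as otherwise $\rho(H)$ is undefined. It need
not be connected.

\begin{theorem}\label{thm:main}
Fix a graph $H$ without isolated vertices and a constant $C>0$. There is a
$3$-pass turnstile streaming algorithm that, given $n$, $\epsilon\in(0,1)$
and $L$ with $1\le L\le\#H$, returns a value in $(1\pm\epsilon)\#H$ with
probability at least $1-n^{-C}$, and uses
\[
O\!\left(\frac{m^{\rho(H)}}{\epsilon^2L}\cdot\log^4 n\right)
\]
bits of space. If $m$ is given up to a constant factor, two passes suffice.
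\end{theorem}

For $L=\Theta(\#H)$ the space is $\tilde O(m^{\rho(H)}/(\epsilon^2\#H))$.
Fichtenberger and Peng asked whether this bound is achievable in two passes.
Their algorithm runs a number of parallel copies that depends on $m$ and is
needed before the first pass. The same advance information is enough for our
two-pass algorithm; see the end of Section~\ref{sec:stream}. Their paper
also contains a separate theorem on cliques in graphs of low degeneracy,
which we do not treat.

\subsection{Our techniques}

The proof in \cite{FP22} has three layers. A structure theorem for optimal
fractional edge covers splits $H$ into odd cycles and stars. The query
algorithm of \cite{FGP20} samples canonical copies of these pieces with
respect to a degree order and equalizes their probabilities by rejection.
Finally, the queries are simulated with $\ell_0$-samplers, and the resulting
errors are tracked through the algorithm.

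We use a direct estimator instead. Let $t\approx\sqrt{2m}$, and call a
vertex heavy if its degree exceeds $t$. There are at most $t$ heavy
vertices, at most $t$ neighbors of any other vertex, and at most $t^2$
directed edges. Once we decide which vertices of $H$ go to heavy vertices,
an embedding can therefore be described by a list of vertices and edges,
with in effect $t$ choices per vertex and $t^2$ choices per edge. Hall's
theorem gives such a description with at most $t^{2\rho(H)}$ choices in
total. We sample each vertex entry at rate $1/t$ and each edge entry at rate
$1/t^2$. The rates cancel the numbers of choices. Thus, given that one
embedding survives, only $O(1)$ others are expected to survive, and this
bounds the variance.

All sampling probabilities are exact, and no sample depends on another. One
pass finds the vertices of the surviving embeddings, and one more pass finds
the edges between them.

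\subsection{Other related work}

Several of our ingredients come from earlier work. Splitting vertices at a
degree threshold is classical \cite{AYZ97} and is also used in
\cite{FGP20}. Ketsman, Suciu and Tao \cite{KST22} compute joins in parallel
by fixing the heavy attributes and then treating isolated and non-isolated
light attributes differently. Our sets $U$, $I$ and $J$ below follow their
classification. Expressing the exponent through the deficiency in Hall's
theorem goes back to Alon \cite{Alo81}, and Lemma~\ref{lem:count} is a
conditional form of his bound $\#H=O(m^{\rho(H)})$.

Hashing vertices underlies the join algorithm of Afrati and Ullman
\cite{AU10}, colorful triangle counting \cite{PT12}, and the sketch of
Kallaugher, Kapralov and Price for bounded-degree graphs \cite{KKP18}.
Kallaugher and Price \cite{KP17} combine vertex and edge sampling.
L\"uderssen, Neumann and Peng count four-cycles in subgraphs induced by
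sampled vertices or edges \cite{LNP26a}, and they also give a near-optimal
three-pass algorithm for that pattern \cite{LNP26b}. For general joins, the
analogous bound on running time is known when the data can be accessed
adaptively through indexes \cite{DLT23,KHFH23}.

\section{Preliminaries}

\paragraph{Graphs.}
The input is $G=(V,E)$ with $V=[n]$, and the pattern is $H=(V_H,E_H)$ with
$h=|V_H|$. Constants in $O(\cdot)$ may depend on $H$ and $C$. An \emph{arc}
of $G$ is an ordered pair of adjacent vertices, so there are $2m$ arcs. An
\emph{embedding} is an injective map $\varphi:V_H\to V$ that sends edges to
edges. There are $\aut(H)\cdot\#H$ embeddings, where $\aut(H)$ is the number
of automorphisms of $H$. We write $\Gamma(W)$ for the set of neighbors of a
vertex set $W$.

\begin{definition}[fractional edge-cover number]
The number $\rho=\rho(H)$ is the least total weight of a function
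$\psi:E_H\to[0,1]$ that satisfies $\sum_{e\ni v}\psi(e)\ge1$ for all
$v\in V_H$.
\end{definition}

\begin{lemma}[Hall's theorem, deficiency form \cite{Hal35,Ore55}]
\label{lem:hall}
A bipartite graph with sides $I$ and $U$ has a matching that covers all but
$\max_{W\subseteq I}(|W|-|\Gamma(W)|)$ vertices of $I$.
\end{lemma}

\paragraph{Sampling.}
A \emph{$p$-sample} of a set $\Omega$ is a random subset that contains each
element with probability $p$, pairwise independently. For $p=2^{-j}$ we use
the standard construction: identify $\Omega$ with a subset of a field
$\mathbb F_{2^r}$, $r\ge j$, draw $\alpha,\gamma$ uniformly from the field,
and keep $x$ if the first $j$ bits of $\alpha x+\gamma$ are zero. In our
application $|\Omega|$ and $1/p$ are $O(n^2)$, so a sample is described by
$O(\log n)$ bits. If $Z$ is a sum of pairwise independent indicators and
$\Ex Z=\mu$, then
\begin{equation}\label{eq:pairwise}
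\Ex Z^2\le\mu+\mu^2 .
\end{equation}

\paragraph{Streaming algorithms.}
The number of edges, the degree of a given vertex, and the adjacency of a
given pair can each be computed in one pass by a counter modulo $n^2$. The
only other tool we need is the following well-known way to store a small set
under deletions.

\begin{lemma}[\cite{MTZ03,EG11}]\label{lem:store}
Suppose that a stream of insertions and deletions results in a set
$T\subseteq[N]$. For any $s\ge1$, a deterministic one-pass algorithm with
$O(s\log N)$ bits returns $T$ if $|T|\le s$, and reports overflow otherwise.
\end{lemma}
\begin{proof}
Take a prime $q\in(N,2N]$ and maintain $\sum_{x\in T}x^j \bmod q$ for
$j=0,\dots,s$. The sum for $j=0$ is $|T|$. If $|T|\le s$, Newton's
identities give the polynomial $\prod_{x\in T}(z-x)$ over $\mathbb F_q$, and
its roots are the elements of $T$.
\end{proof}

\section{Covering the pattern by blocks}

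Let $t$ be the power of two with $2m\le t^2<8m$. A vertex of $G$ is
\emph{heavy} if its degree exceeds $t$, and \emph{light} otherwise. There
are at most $2m/t\le t$ heavy vertices. The \emph{type} of an embedding
$\varphi$ is the set of all $v\in V_H$ for which $\varphi(v)$ is heavy. Let
$\Phi_U$ be the set of embeddings of type $U$. We will estimate $|\Phi_U|$
separately for each of the $2^h$ types.

\begin{definition}[blocks]\label{def:blocks}
Let $U\subseteq V_H$. Let $I$ be the set of isolated vertices of $H-U$, and
let $J$ be the set of the other vertices of $H-U$. For each $v\in I$ choose
a neighbor $f(v)$ in $H$, which necessarily lies in $U$, so that $|f(I)|$ is
as large as possible. The set $\BB_U$ consists of
\begin{itemize}
\item the \emph{edge blocks} $(v,f(v))$ for $v\in I$, and
\item the \emph{vertex blocks} $v$ for $v\in J\cup(U\setminus f(I))$.
\end{itemize}
Put $|b|=2$ for an edge block and $|b|=1$ for a vertex block. For
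$\CC\subseteq\BB_U$ let $w(\CC)=\sum_{b\in\CC}|b|$, and let $w_U=w(\BB_U)$.
\end{definition}

There are at most $h$ blocks, and every vertex of $H$ occurs in at least one
of them. So an embedding $\varphi$ is determined by its values
$\varphi(b)\in V^{|b|}$ on the blocks.

\begin{example*}\normalfont
Let $H$ be a triangle. If $|U|=2$, the third vertex forms an edge block with
one vertex of $U$, and the other vertex of $U$ is a vertex block. For every
other type there are three vertex blocks. In all cases $w_U=3=2\rho$.
\end{example*}

\begin{lemma}\label{lem:weight}
For every $U\subseteq V_H$, we have $w_U\le2\rho$.
\end{lemma}
\begin{proof}
By definition, $w_U=2|I|+|J|+|U|-|f(I)|=h+|I|-|f(I)|$. Every matching
between $I$ and $U$ extends to a valid choice of $f$. So by
Lemma~\ref{lem:hall}, some $W\subseteq I$ satisfies
$|I|-|f(I)|\le|W|-|\Gamma(W)|$. Let $y_v=2$ on $W$, let $y_v=0$ on
$\Gamma(W)\subseteq U$, and let $y_v=1$ elsewhere. Then $y_u+y_v\le2$ for
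every edge $uv$ of $H$. With an optimal fractional edge cover $\psi$, we get
\[
w_U\le h+|W|-|\Gamma(W)|=\sum_{v\in V_H}y_v
\le\sum_{uv\in E_H}\psi(uv)(y_u+y_v)\le2\rho. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
Let $\varphi\in\Phi_U$ and $\CC\subseteq\BB_U$. At most $t^{w(\CC)}$
embeddings $\varphi'\in\Phi_U$ agree with $\varphi$ on all blocks outside
$\CC$.
\end{lemma}
\begin{proof}
We count the choices for $\varphi'$ on $\CC$. An edge block goes to one of
at most $t^2$ arcs. A vertex block in $U$ goes to one of at most $t$ heavy
vertices. It remains to place the vertices of $J$ that belong to $\CC$.
While such a vertex $v$ is unplaced, take a neighbor $u\in J$ of $v$. If the
image of $u$ is already fixed, it is light, and there are at most $t$
choices for $\varphi'(v)$. Otherwise, place $u$ and $v$ together on one of
at most $t^2$ arcs. Either way we spend a factor of at most $t$ per vertex.
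\end{proof}

Taking $\CC=\BB_U$ and summing over $U$ shows in particular that
\begin{equation}\label{eq:total}
\#H\le2^ht^{2\rho}.
\end{equation}

\section{Subgraph counting}

We first define an estimator without regard to the stream, and then show how
to evaluate it in two passes.

\subsection{An estimator for arbitrary subgraphs}

A \emph{trial} of type $U$ draws, independently for each $b\in\BB_U$, a
$t^{-|b|}$-sample $R_b$ of $V^{|b|}$. An embedding $\varphi\in\Phi_U$
\emph{survives} if $\varphi(b)\in R_b$ for all $b\in\BB_U$. Let $X$ be the
number of survivors.

\begin{lemma}\label{lem:moments}
We have $\Ex X=|\Phi_U|\,t^{-w_U}$ and $\Ex X^2\le2^h\,\Ex X$.
\end{lemma}
\begin{proof}
Each $\varphi\in\Phi_U$ survives with probability $t^{-w_U}$. If $\varphi$
and $\varphi'$ differ on exactly the blocks in $\CC$, then by pairwise
independence both survive with probability $t^{-w_U-w(\CC)}$. By
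Lemma~\ref{lem:count},
\[
\Ex X^2\le\sum_{\varphi\in\Phi_U}\ \sum_{\CC\subseteq\BB_U}
t^{w(\CC)}\cdot t^{-w_U-w(\CC)}\le2^h\,\Ex X. \qedhere
\]
\end{proof}

\subsection{Turnstile streaming algorithm}\label{sec:stream}

The samples are too large to list, so we find their relevant elements
through edges of $G$. Let $D$ be the union of
$\ell=\lceil\log_2(10n)\rceil$ further independent $(1/t)$-samples of $V$.
Call $D$ \emph{good} if every heavy vertex has a neighbor in $D$. For a
trial, let $R$ be the union of $D$ and the samples $R_b$ of all vertex
blocks, and define:
\begin{itemize}
\item $F$, the set of edges of $G$ with both ends in $R$;
\item $A$, the set of edges of $G$ that, in at least one orientation, belong
to $R_b$ for some edge block $b$;
\item $S$, the set of endpoints of the edges in $A\cup F$, and $Q$, the set
of endpoints of the edges in $A$.
\end{itemize}

\begin{lemma}\label{lem:visible}
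The set $D$ is good with probability at least $9/10$. If it is good, then in
every trial $X$ is determined by the samples, the set $A\cup F$, the degrees
of the vertices in $S$, and the adjacency of the pairs in $Q\times S$.
\end{lemma}
\begin{proof}
Fix a heavy vertex, and let $Z$ be the number of its neighbors in one
$(1/t)$-sample. Then $\mu=\Ex Z>1$. By the Cauchy--Schwarz inequality and
\eqref{eq:pairwise}, $\Pr[Z>0]\ge\mu^2/(\mu+\mu^2)>1/2$. So $D$ fails to be
good with probability at most $n2^{-\ell}\le1/10$.

Suppose that $D$ is good and that $\varphi$ survives. We claim that
$\varphi(v)\in S$ for all $v\in V_H$. If $v$ lies in an edge block, then
$\varphi(v)\in Q$. Otherwise $v$ is a vertex block, so $\varphi(v)\in R$,
and it suffices to find a neighbor of $\varphi(v)$ in $R$. For $v\in J$,
take the image of a neighbor of $v$ in $J$. For $v\in U$, take a neighbor of
$\varphi(v)$ in $D$. This proves the claim.

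The given data determine the induced graph $G[S]$, because two vertices of
$S\setminus Q$ both lie in $R$, and so any edge between them is in $F$. We
obtain $X$ by going through all embeddings of $H$ into $G[S]$ and checking
type and survival.
\end{proof}

The \emph{cost} of a trial is $c=2(|A|+|F|)(1+2|A|)$. It bounds both the
number $|A\cup F|$ of edges and the number $|S|(1+|Q|)$ of counters that
Lemma~\ref{lem:visible} asks for.

\begin{lemma}\label{lem:cost}
The expected cost of a trial is at most
$\kappa:=13h(h+\ell)^2=O(\log^2n)$.
\end{lemma}
\begin{proof}
The set $R$ is a union of at most $h+\ell$ independent $(1/t)$-samples, so
$\Ex|F|\le m(h+\ell)^2/t^2\le(h+\ell)^2/2$. The size of $A$ is bounded by a
sum of at most $2mh$ pairwise independent indicators of mean $t^{-2}$. Hence
$\Ex|A|\le h$, and $\Ex|A|^2\le h+h^2$ by \eqref{eq:pairwise}. The sets $A$
and $F$ are independent, as they are defined by different samples. Therefore
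\[
\Ex c\le2h+4(h+h^2)+(h+\ell)^2(1+2h)\le\kappa. \qedhere
\]
\end{proof}

A single trial can be expensive, so all trials share one memory budget.
Algorithm~\ref{alg:count} states the whole procedure.

\begin{algorithm}[ht]
\caption{Estimating $\#H$ from a turnstile stream}\label{alg:count}
\begin{algorithmic}[1]
\State \textbf{pass 1:} count the edges and compute $t$
\State $k\gets\lceil10\cdot2^ht^{2\rho}/(\epsilon^2L)\rceil$ and
$s\gets10\cdot2^hk\kappa$
\State draw $D$ and $k$ trials of each type, all independently; let $U_i$ be
the type of trial $i$
\State \textbf{pass 2:} store $T=\{(i,e):e\in A_i\cup F_i\}$ by
Lemma~\ref{lem:store} with capacity $s$
\State \textbf{if} $T$ overflows or the costs of the trials sum to more than
$s$ \textbf{then return} $0$
\State \textbf{pass 3:} for all $i$, compute the degrees in $S_i$ and the
adjacencies in $Q_i\times S_i$
\State for all $i$, let $X_i'$ be the number of survivors of trial $i$ whose
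image lies in $S_i$
\State \Return $\frac{1}{k\aut(H)}\sum_i t^{w_{U_i}}X_i'$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Whether an edge belongs to $A_i$ or to $F_i$ depends only on its endpoints
and the samples. So each update to $G$ translates into updates to $T$, and
the costs can be computed from $T$ before pass~3.

Let $X_i$ be the number of all survivors of trial $i$, and let
$Y=\frac{1}{k\aut(H)}\sum_it^{w_{U_i}}X_i$. The $X_i$ are independent, as
they do not depend on $D$. Since $\sum_U|\Phi_U|=\aut(H)\cdot\#H$,
Lemmas~\ref{lem:moments} and~\ref{lem:weight} give $\Ex Y=\#H$ and
\[
\Var Y\le\frac{2^h}{k\aut(H)^2}\sum_Ut^{w_U}|\Phi_U|
\le\frac{2^ht^{2\rho}\,\#H}{k}\le\frac{\epsilon^2L\,\#H}{10}.
\]
Each of the following events has probability at most $1/10$:
\begin{itemize}
\item $|Y-\#H|>\epsilon\sqrt{L\,\#H}$, by Chebyshev's inequality;
\item $D$ is not good, by Lemma~\ref{lem:visible};
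\item the total cost exceeds $s$, by Lemma~\ref{lem:cost} and Markov's
inequality.
\end{itemize}
If none of them occurs, then $T$ does not overflow and $X_i'=X_i$ for all
$i$. The algorithm then returns $Y$, which is within
$\epsilon\sqrt{L\,\#H}\le\epsilon\,\#H$ of $\#H$. We run $O(\log n)$
independent copies in parallel and return the median. By the Chernoff bound,
this fails with probability at most $n^{-C}$.

For the space bound, \eqref{eq:total} and $L\le\#H$ show that rounding up at
most doubles $k$, so $k=O(m^\rho/(\epsilon^2L))$. We may assume $k\le n^2$,
since otherwise we can store the adjacency matrix and count exactly. Then
$T$ lies in a universe of size $O(n^4)$. One copy keeps $O(k+\ell)$ samples,
the power sums of Lemma~\ref{lem:store}, and at most $s$ counters. This
takes $O(s\log n)=O(k\log^3n)$ bits, and enumerating the embeddings takes
$O(\log n)$ more. All copies together use $O(k\log^4n)$ bits.

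Finally, we have only used that $t$ is a power of two with
$2m\le t^2=O(m)$. If $m$ is given up to a constant factor, such a $t$ is
available without pass~1.
\end{proof}

\paragraph{Other forms of advance knowledge.}
Suppose that we are given a sufficiently large number $k$ of trials in place
of $m$. The memory used in pass~2 does not depend on $t$. We can therefore
run that pass for all $O(\log n)$ possible values of $t$, count the edges at
the same time, and continue with the correct value only. This gives two
passes at the price of one more factor $\log n$.

The error bound $\epsilon\sqrt{L\,\#H}$ holds even if $L>\#H$. Run with
$\epsilon/4$, the algorithm thus returns at most $(1+\epsilon/4)L$ if
$\#H\le L$, and at least $(1+\epsilon/2)L$ if $\#H\ge(1+\epsilon)L$. So it
also solves the gap version of the problem mentioned in \cite{FP22}.

\section{Conclusion}

Pairwise independent samples of vertices and edges suffice to estimate $\#H$
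in $\tilde O(m^{\rho(H)}/(\epsilon^2\#H))$ space. After the edges have been
counted, the estimate takes two passes over a turnstile stream, and the only
structural result behind it is Hall's theorem.

Two questions remain. Are two passes enough when the algorithm knows only
$n$, $\epsilon$ and $L$? And is there an analogue of the blocks for
hypergraph patterns, where optimal fractional covers need not be
half-integral and a single degree threshold may not suffice?

\end{document}
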